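\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Oct}{\mathbb O}
\newcommand{\Sk}{\mathcal S}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\CY}[1]{\operatorname{C}_{\operatorname{Y}}(#1)}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Exceptional Coxeter Cover of $S_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

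\begin{abstract}
Rowen, Teicher and Vishne attached to a connected graph $T$ on $n$
vertices a cover $\CY{T}$ of $S_n$. They embedded it in
$S_n\ltimes\pi_1(T)^n$ for every $T$ other than the complete graph $K_4$,
which they left undecided. We show that the exception is genuine: no
subgroup of finite index in $\CY{K_4}$ embeds in a direct product of free
groups.

The kernel $N$ of the natural map is the normal closure of one explicit
commutator. We identify $N/N'$ with the odd part of the skein module of a
disc with three holes and four marked points, which is free Abelian of
infinite rank. We also show that every triple of unit octonions defines a
representation of $\CY{K_4}$, and that for almost every triple the image
of $N$ is dense in $\PSO(8)$.
\end{abstract}

\maketitle

\section{Introduction}

A connected graph $T$ on $n$ vertices provides generators for the
symmetric group $S_n$, one transposition for each edge. Disjoint edges
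commute, edges with a common vertex satisfy the braid relation, and if
$u,v,w$ have a common vertex then $u$ commutes with $vwv$. Rowen, Teicher
and Vishne \cite{RTV} studied the group $\CY{T}$ generated by involutions
subject to these relations alone, which arises in the computation of
fundamental groups of Galois covers of surfaces. They constructed a map
$$\mu\colon \CY{T}\longrightarrow S_n\ltimes\pi_1(T)^n$$
and proved that it is injective if $T$ is not the complete graph $K_4$.
For $K_4$ they obtained a presentation, and singled out an element whose
triviality they could not decide \cite[Subsection 6.2]{RTV}.

We prove that $\mu$ is injective \emph{if and only if} $T\neq K_4$, and
describe the kernel $N$ in the exceptional case (Theorem \ref{main}). The
element of \cite{RTV} has infinite order and generates $N$ as a normal
subgroup. Although only one relation is missing, $N$ is very large. Its
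Abelianization has a basis consisting of diagrams of disjoint curves in a
disc with three holes, and we determine the action of $\CY{K_4}$ on it. We
also map $N$ onto a dense subgroup of $\PSO(8)$, so $N$ contains
non-Abelian free groups. No other choice of map, even on a subgroup of
finite index, gives an embedding in a product of free groups.

Our computation yields a faithful linear representation of $\CY{K_4}/N'$.
We do not determine the commutator subgroup $N'$, and so the word problem
for $\CY{K_4}$ itself is not solved here.

The results of \cite{RTV} have been carried over to types $B$ and $D$
\cite{AST} and to braid groups \cite{ALV}. Recently Cohen and Vishne
\cite{CV} studied point stabilizers in the Coxeter groups which cover
$\CY{T}$. The group $\mu(\CY{T})\cap\pi_1(T)^n$ is a familiar subdirect
product of free groups, for which finite presentations are given in
\cite{ABILM}. When relations are imposed on transpositions parametrized by
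\emph{all} the elements of a group, one obtains central extensions of
subgroups of wreath products; see Hall \cite{H1}, Liedtke \cite{L} and
Sinchuk \cite{Si}. To our knowledge the case of $K_4$ has remained open.

Two classical tools enter the proof. One is the relation between curves on
surfaces and traces in $\SL_2$ \cite{BH,Bu,PS}, from which we need the
independence theorem of Charles and March\'e \cite{CM}. The other is
triality, in the form of the involutions attached to a Moufang loop
\cite{H2}. Tensor powers of a two-dimensional module, which we use below,
also appear in the work of Grishkov and Zavarnitsine \cite{GZ} on groups
with triality.

In Section \ref{base} we recall what is needed from \cite{RTV}. The missing
relation is found in Section \ref{missing}, and the action on its class in
$N/N'$ is studied in Section \ref{action}. In Section \ref{skein} we define
an abstract module and find a basis for it. Section \ref{oct} contains the
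octonion representations. The main result is proved in Section
\ref{mainsec}, and its applications are collected in Section \ref{appl}.

\section{Transpositions with parameters}\label{base}

Graphs are finite and simple, permutations act from the left, and
$[a,b]=aba^{-1}b^{-1}$. A prime on a group denotes its commutator subgroup.

\begin{defn}
The group $\CY{T}$ is generated by the edges of $T$, with the relations
$u^2=1$; $uv=vu$ if $u,v$ are disjoint; $uvu=vuv$ if $u,v$ meet; and
$[u,vwv]=1$ if $u,v,w$ are distinct edges with a common vertex. The kernel
of its natural map to $S_n$ is denoted by $K(T)$.
\end{defn}

Let $X$ be a set of size $t$, and $F(X)$ the free group on $X$. For
$g\in F(X)$, let $g_i\in F(X)^n$ have $g$ in the $i$th place and $1$
elsewhere. The $i$th coordinate of $f\in F(X)^n$ is written $f^{(i)}$. Let
$\ab\colon S_n\ltimes F(X)^n\to\Z^t$ be trivial on $S_n$ and equal to the
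Abelianization map on each factor.

\begin{defn}
$F_{X,n}$ is the kernel of $\ab$ in $F(X)^n$. The group $A_{X,n}$ has
generators $a_{ij}$ ($a\in X$, $1\le i,j\le n$) and relations
$$a_{ii}=1,\qquad a_{ij}a_{jk}=a_{jk}a_{ij}=a_{ik},\qquad [a_{ij},b_{kl}]=1,$$
the last for $a,b\in X$ and distinct $i,j,k,l$. We define
$\mu\colon A_{X,n}\to F_{X,n}$ by $\mu(a_{ij})=a_ia_j^{-1}$.
\end{defn}

We also write $F_{t,n}$ and $A_{t,n}$. The group $S_n$ acts on both by
permuting indices, and $\mu$ extends to the semidirect products.

\begin{thm}[{\cite[Theorems 5.7 and 6.1]{RTV}}]\label{old}
a. Let $T$ be a connected graph on $n$ vertices, $T_0$ a spanning tree, and
$X=T-T_0$, with the edges of $X$ directed. There is an isomorphism
$\CY{T}\to S_n\ltimes A_{X,n}$ which takes an edge of $T_0$ with ends $i,j$
to $(ij)$, and an edge $a\in X$ from $i$ to $j$ to $a_{ij}(ij)$.

b. The map $\mu\colon A_{t,n}\to F_{t,n}$ is an isomorphism if $t\le1$, or
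$n\ge5$, or $(t,n)=(2,4)$. It is onto if $n=4$.
\end{thm}

Thus $\mu$ is defined on $\CY{T}$, and is injective if $T\ne K_4$. Let $N$
be its kernel for $T=K_4$.

\begin{rem}\label{intrinsic}
If $T$ is a connected graph properly containing $K_4$, then $N$ is the
kernel of $\CY{K_4}\to\CY{T}$. In particular $N$ does not depend on the
spanning tree.
\end{rem}
\begin{proof}
Extend the spanning tree of $K_4$ to one of $T$. The map $\mu$ of $T$ is
injective. On the edges of $K_4$ it is the map $\mu$ of $K_4$, followed by
an inclusion of wreath products.
\end{proof}

From now on $T=K_4$. The spanning tree consists of the edges
$u_i=\{i,4\}$, $i=1,2,3$, and $X=\{x,y,z\}$, where $x,y,z$ go from $1$ to
$2$, from $2$ to $3$, and from $3$ to $1$. We set
$$F=F(X),\quad A=A_{X,4}=K(K_4),\quad G=S_4\ltimes A=\CY{K_4},$$
$$E=S_4\ltimes F^4,\qquad \bar G=\mu(G)=S_4\ltimes F_{X,4}=\ker(\ab\colon E\to\Z^3).$$
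A \emph{letter} is an element of $X\cup X^{-1}$, and
$(a^{-1})_{ij}$ means $a_{ji}$.

For $Y\subset X$ with $|Y|\le2$, let $A_Y$ be generated by the $a_{ij}$
with $a\in Y$, and let $G_Y=S_4\ltimes A_Y$. We abbreviate these to $G_a$,
$G_{ab}$, and so on. By Theorem \ref{old}, $\mu$ maps $G_Y$ isomorphically
onto $S_4\ltimes F_{Y,4}$. So an identity within one $G_Y$ may be checked
in $E$.

\begin{defn}
If $g\in F(Y)$ with $|Y|\le2$, and $i\neq j$, then $(ij)_g$ is the element
of $G_Y$ whose image is $g_ig_j^{-1}(ij)$.
\end{defn}

These elements are involutions, and $a_{ij}=(ij)_a(ij)$ for a letter $a$.
The edges $x,y,z$, as elements of $G$, are $(12)_x$, $(23)_y$, $(31)_z$. If
$g,h\in F(Y)$, $\sigma\in S_4$ and $i,j,k,l$ are distinct, then
\begin{gather}
(ij)_g=(ji)_{g^{-1}},\qquad
\sigma(ij)_g\sigma^{-1}=(\sigma i\ \sigma j)_g,\label{r1}\\
(jk)_h(ij)_g(jk)_h=(ik)_{gh},\qquad [(ij)_g,(kl)_h]=1.\label{r2}
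\end{gather}
Moreover, if $q\in A_Y$ and $\mu(q)=f$, then
\begin{equation}\label{r3}
q\,(ij)_g\,q^{-1}=(ij)_{f^{(i)}g(f^{(j)})^{-1}}.
\end{equation}

\section{The missing relation}\label{missing}

Equation \eqref{r2} says nothing about $(ij)_g$ and $(kl)_h$ when $g$ and
$h$ together involve all three generators.

\begin{defn}
A \emph{frame} is a triple $\varphi=(a,b,d)$ of letters which involves all
of $x,y,z$. We set
$$c_\varphi=\big((12)_{ab}(34)_d\big)^2\in N,\qquad c=c_{(x,y,z)}.$$
\end{defn}

We write $(g,h)$ for the ordered pair $((12)_g,(34)_h)$. Suppose that a
letter $a$ and the word $g$ together involve at most two generators, and
that the same holds for $a$ and $h$. Then \eqref{r3} computes the conjugate
of $(g,h)$ by $a_{ij}$: one applies $a_ia_j^{-1}$, where $a_1,a_2,a_3,a_4$
send $(g,h)$ to
$$(ag,h),\qquad (ga^{-1},h),\qquad (g,ah),\qquad (g,ha^{-1}),$$
respectively. Every conjugation of a pair by some $a_{ij}$ below is of this
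kind.

\begin{prop}\label{frames}
The unordered pairs $\{(12)_{ab},(34)_d\}$, for all frames $(a,b,d)$, are
conjugate in $G$. In particular every $c_\varphi$ is conjugate to
$c^{\pm1}$.
\end{prop}
\begin{proof}
Conjugation by $a_{21}$ takes $(ab,d)$ to $(ba^{-1},d)$, and conjugation by
$(12)$ takes it to $(b^{-1}a^{-1},d)$. These two moves generate all signed
permutations of $a,b$. Conjugation by $a_{31}$ gives $(b,ad)$, which
$(13)(24)$ takes to $\{(12)_{ad},(34)_b\}$. This exchanges $b$ and $d$, so
every frame is reached.
\end{proof}

The next proof uses the automorphisms introduced in
\cite[Proposition 5.8]{RTV}, which become well defined modulo $c$.

\begin{prop}\label{normal}
$N$ is the normal closure of $c$ in $G$.
\end{prop}
\begin{proof}
Let $N_0\subseteq N$ be this normal closure. By Proposition \ref{frames}
and \eqref{r1}, $(ij)_{ab}$ and $(kl)_d$ commute modulo $N_0$ for every
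frame and all distinct $i,j,k,l$.

Fix a letter $a$, and let $b,d$ be the two generators not involved in it.
Conjugation by $a_4$ in $E$ induces automorphisms of $G_{ab}$ and $G_{ad}$,
which agree on $G_a$. We claim that they define a homomorphism
$\theta_a\colon G\to G/N_0$. The only defining relations of $G$ which lie
in neither subgroup are $[b_{ij},d_{kl}]=1$, and by symmetry we may take
$j=4$. Then
$$\theta_a(b_{i4})=(i4)_{ba^{-1}}(i4)_{a^{-1}},\qquad
\theta_a(d_{kl})=(kl)_d(kl).$$
Each factor of the first product commutes modulo $N_0$ with each factor of
the second, which proves the claim.

The element $((14)_{ba}(23)_d)^2$ normally generates $N_0$, and $\theta_a$
takes it to $((14)_b(23)_d)^2=1$. So $\theta_a$ induces an endomorphism of
$G/N_0$. It has inverse $\theta_{a^{-1}}$, and it preserves $A/N_0$.

Form $\hat A=\langle s_x,s_y,s_z\rangle\ltimes(A/N_0)$, where the $s_a$ are
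free generators acting by $\theta_a$. Let $|Y|=2$. The group $F_{Y,5}$ is
the semidirect product of $F_{Y,4}\cong A_Y$ and the free group on the
elements $a_4a_5^{-1}$ ($a\in Y$), and $a_4a_5^{-1}$ acts as $\theta_a$.
Hence $F_{Y,5}$ maps to $\hat A$, with $a_4a_5^{-1}\mapsto s_a$. Every
defining relation of $A_{X,5}$ involves at most two elements of $X$. So we
obtain a homomorphism $A_{X,5}\to\hat A$ with $a_{45}\mapsto s_a$ and
$a_{ij}\mapsto a_{ij}N_0$ for $i,j\le4$.

Thus the projection $A\to A/N_0$ factors through $A\to A_{X,5}$. Since
$A_{X,5}\cong F_{X,5}$ by Theorem \ref{old}, the latter map has kernel $N$.
Therefore $N\subseteq N_0$.
\end{proof}

\begin{rem}\label{forms}
We have $c=[x_{13}y_{12}x_{32},\,z_{34}]$. In terms of the edges, $c$ is
conjugate to
\begin{equation}\label{edges}
[\,u_1xyxu_1,\ u_2u_3zu_3u_2\,].
\end{equation}
\end{rem}
\begin{proof}
The transposition $(12)$ commutes with $(34)_z$, and $(34)$ commutes with
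$(12)_{xy}$. So $c=[(12)_{xy}(12),(34)_z(34)]$, and
$(12)_{xy}(12)=x_{13}y_{12}x_{32}$ in $G_{xy}$. The two entries of
\eqref{edges} are $(43)_{xy}$ and $(21)_z$; conjugate by $(14)(23)$.
\end{proof}

The two entries of \eqref{edges} are carried by complementary Hamiltonian
paths. There are eight spanning subgraphs of $K_4$ with all degrees odd:
three perfect matchings, four stars, and $K_4$ itself. The commutation
relations of $\CY{K_4}$ belong to the first seven, and \eqref{edges}
belongs to the eighth.

\section{The action on $N/N'$}\label{action}

Let $M=N/N'$, written additively, and let $[k]$ be the class of $k\in N$.
Conjugation makes $M$ a $\bar G$-module, generated by $[c]$.

Let $D\le S_4$ be generated by $(12)$ and $(13)(24)$, and let
$\gamma=(123)$. The stabilizer in $E$ of the unordered pair
$\{(12),(34)\}$ is
$$H=D\ltimes\{(g,g,h,h):g,h\in F\}.$$
We regard $\sgn$ as a character of $E$. For a frame $\varphi=(a,b,d)$ put
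$$f_\varphi=(a,b^{-1},d,1)\in F^4,\qquad f_0=f_{(x,y,z)}.$$
Then $f_\varphi$ conjugates $(12)$ and $(34)$ to the images of $(12)_{ab}$
and $(34)_d$. Notice that $\bar G$ is normal in $E$.

\begin{prop}\label{claw}
Let $\varphi$ be a frame. Then
$f_\varphi\sigma f_\varphi^{-1}[c_\varphi]=\sgn(\sigma)[c_\varphi]$ for
$\sigma\in D$, and
$f_\varphi(1+\gamma+\gamma^2)f_\varphi^{-1}[c_\varphi]=0$.
\end{prop}
\begin{proof}
Let $u=(14)_a$, $v=(24)_{b^{-1}}$ and $w=(34)_d$. Any two of these lie in a
common $G_Y$ and satisfy the braid relation. So the affine Weyl group
$\tilde W$ of type $\tilde A_2$ maps onto $\langle u,v,w\rangle$, and we
use the same names for its generators. The image of $\langle u,v,w\rangle$
in $\bar G$ is $f_\varphi S_4f_\varphi^{-1}$, so we have a map
$\tilde W\to S_4$ taking $u,v,w$ to $(14),(24),(34)$.

The translation lattice $\Lambda$ of $\tilde W$ is generated by the roots
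$vwvu$, $wuwv$ and $\lambda=uvuw$, which map to the three double
transpositions (compare \cite[Section 2]{CV}). Hence $\tilde W$ acts on
$\Lambda$ through $S_4$, with the Klein subgroup acting trivially and the
quotient $S_3$ acting as the Weyl group. An element of order $3$ acts as a
rotation, so $1+\gamma+\gamma^2$ annihilates $\Lambda$. The involutions
$uvu$ and $w$ invert $\lambda$, so $D$ acts on $\lambda$ by the sign.
Finally $uvu=(12)_{ab}$ in $G$, so $\lambda^2$ maps to $c_\varphi$.
\end{proof}

\begin{prop}\label{stab}
Every $k\in f_0Hf_0^{-1}\cap\bar G$ satisfies $k[c]=\sgn(k)[c]$.
\end{prop}
\begin{proof}
By Proposition \ref{claw} we may assume that $k\in F_{X,4}$. Such elements
are those which commute with the images of both $(12)_{xy}$ and $(34)_z$.
They are determined by the coordinates $(p,p')=(k^{(1)},k^{(3)})$, which
are subject only to $pp'\in F'$. Let $L\le F\times F$ consist of the pairs
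$(p,p')$ for which $k$ fixes $[c]$.

For a frame $\varphi=(a,b,d)$ we have two closed chains of conjugations:
\begin{multline*}
(ab,d)\xrightarrow{a_{31}}(b,ad)\xrightarrow{d_{43}}(b,d^{-1}a)
\xrightarrow{a_{41}}(a^{-1}b,d^{-1})\\
\xrightarrow{b_{21}}(b^{-1}a^{-1},d^{-1})\xrightarrow{(12)(34)}(ab,d),
\end{multline*}
$$(ab,d)\xrightarrow{a_{21}}(ba^{-1},d)\xrightarrow{b_{21}}(a^{-1}b^{-1},d)
\xrightarrow{a_{12}}(b^{-1}a,d)\xrightarrow{b_{12}}(ab,d).$$
Hence $c_\varphi$ commutes with the elements
$$k_\varphi=(12)_{ab}(34)_d\,(12)(34)\,b_{21}a_{41}d_{43}a_{31},\qquad
k'_\varphi=b_{12}a_{12}b_{21}a_{21}.$$
Their images lie in $F^4$ and commute with the images of $(12)_{ab}$ and
$(34)_d$. We compute that
$$\mu(k_\varphi)=(a^{-1},\,b^{-1}a^{-1}b,\,a,\,d^{-1}ad),$$
and that the first and third coordinates of $\mu(k'_\varphi)$ are $[b,a]$
and $1$.

If $q\in A$ conjugates $(xy,z)$ to $(ab,d)$, then $q^{-1}k_\varphi q$ and
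$q^{-1}k'_\varphi q$ give elements of $L$. We use the following four
choices.
$$\begin{array}{c|cccc}
q&1&x_{21}&z_{41}x_{31}&z_{41}y_{31}x_{21}\\ \hline
\varphi&(x,y,z)&(y,x^{-1},z)&(z^{-1},y,x)&(z^{-1},x^{-1},y)
\end{array}$$
For the first three, the first coordinates of $\mu(q^{-1}k_\varphi q)$ are
$x^{-1}$, $xy^{-1}x^{-1}$ and $xzx^{-1}$. These generate $F$. So $L$
projects onto the first factor, and $L\cap(F\times1)$ is normal in
$F\times1$. The elements $q^{-1}k'_\varphi q$ show that this normal
subgroup contains conjugates of $[y,x]$, $[y,z^{-1}]$ and
$[x^{-1},z^{-1}]$. Thus $F'\times1\subseteq L$.

The element $f_0(13)(24)f_0^{-1}$ fixes $[c]$, so it normalizes $L$. It
exchanges $F'\times1$ and $1\times F'$, and so $1\times F'\subseteq L$.
Since $L$ projects onto the first factor, it contains every $(p,p')$ with
$pp'\in F'$.
\end{proof}

\section{A skein module}\label{skein}

We now turn the relations of the last section into the definition of an
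abstract module. In Section \ref{mainsec} we will see that $M$ satisfies
no others.

\subsection{The module $\Sk$}

\begin{defn}
$\Sk$ is the $\Z[E]$-module with one generator $e$ and the relations
$$ke=\sgn(k)e\quad(k\in H),\qquad (1+\gamma+\gamma^2)e=0.$$
\end{defn}

Since $\ab(H)=2\Z^3$, the module $\Sk$ is graded by $(\Z/2\Z)^3$, where
$ke$ has degree $\ab(k)$ modulo $2$. We call the degree $(1,1,1)$
\emph{odd}. The odd component $\Sk^{\odd}$ is a $\bar G$-submodule.

If $\sigma\in S_4$ takes $1,2,3,4$ to $i,j,k,l$, we write $e_{ij|kl}$ for
$\sigma e$. Up to sign it depends only on the partition
$\{\{i,j\},\{k,l\}\}$, and the three partitions are represented by $e$,
$\gamma e$, $\gamma^2e$. For $g\in F$ we have
\begin{equation}\label{slide}
g_je_{ij|kl}=g_i^{-1}e_{ij|kl}.
\end{equation}

\begin{prop}\label{trace}
For $g\in F$, the operator $\tau(g)=g_i+g_i^{-1}$ on $\Sk$ is independent
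of $i$ and commutes with $E$. It depends only on the conjugacy class of
$g^{\pm1}$, and
\begin{equation}\label{traceid}
\tau(g)\tau(h)=\tau(gh)+\tau(gh^{-1}).
\end{equation}
\end{prop}
\begin{proof}
Write $\tau_i=g_i+g_i^{-1}$. By \eqref{slide}, the operator
$g_1+g_2-g_3^{-1}-g_4^{-1}$ annihilates $e_{13|24}$ and $e_{14|23}$. By the
three-term relation it annihilates $e$, and by \eqref{slide} again this
says that $(\tau_1-\tau_3)e=0$.

Every element of $F^4e$ has the form $h_2h'_4e$, and $\tau_1-\tau_3$
commutes with $h_2h'_4$. So $\tau_1=\tau_3$ on $F^4e$. Applying $D$, we see
that all four $\tau_i$ agree on $F^4e$. Applying $S_4$, they agree on
$\Sk$. The common operator commutes with $S_4$, and with the $j$th factor
of $F^4$ because it equals $\tau_i$ for $i\ne j$. Invariance under
conjugation follows. For \eqref{traceid}, expand
$g_1\tau(h)+\tau(h)g_1^{-1}$.
\end{proof}

\subsection{Diagrams}

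Let $\Sigma$ be a disc with three holes. Mark four points $1,2,3,4$ on an
interval $I$ of the outer boundary, and identify $\pi_1(\Sigma,I)$ with
$F$.

\begin{defn}
A \emph{diagram} consists of two arcs joining the marked points in pairs,
and finitely many loops, immersed in $\Sigma$ with finitely many transverse
crossings. It is \emph{simple} if it has no crossings and no contractible
loops. It is \emph{odd} if its class in
$H_1(\Sigma,I;\Z/2\Z)=(\Z/2\Z)^3$ is $(1,1,1)$.
\end{defn}

Suppose that the arcs of a diagram $\Delta$ go from $i$ to $j$ and from $k$
to $l$, representing $g$ and $h$, and that its loops represent
$w_1,\dots,w_m$. We set
$$e_\Delta=\tau(w_1)\cdots\tau(w_m)\,g_ih_k\,e_{ij|kl}.$$
By \eqref{slide} and Proposition \ref{trace}, this depends up to sign only
on the homotopy class of $\Delta$ (with the ends fixed, and the components
unordered and unoriented). The degree of $e_\Delta$ is the class of
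$\Delta$ modulo $2$.

\begin{prop}\label{span}
The elements $e_\Delta$ of the simple diagrams span $\Sk$ over $\Z$.
\end{prop}
\begin{proof}
Every $ke$ with $k\in E$ is $\pm e_\Delta$ for some diagram. A contractible
loop contributes the factor $\tau(1)=2$. So by induction on the number of
crossings it is enough to show that
\begin{equation}\label{kauff}
e_\Delta=\pm e_{\Delta_0}\pm e_{\Delta_1},
\end{equation}
where $\Delta_0,\Delta_1$ are the two smoothings of a crossing.

Suppose the two arcs cross each other. Let $f^{(i)}$ be the class of the
path which goes from the point $i$ along its arc to the crossing, and then
along a fixed path to $I$. By \eqref{slide}, the three diagrams give
$\pm fe$, $\pm f\gamma e$ and $\pm f\gamma^2e$ in some order, multiplied by
a common product of operators $\tau$. So \eqref{kauff} is the three-term
relation.

If an arc crosses itself or a loop, \eqref{kauff} follows from
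$$(gwh)_i+(gw^{-1}h)_i=\tau(w)(gh)_i.$$
If a loop crosses itself or another loop, it follows from \eqref{traceid}.
\end{proof}

Up to signs, \eqref{kauff} is the Kauffman bracket relation with parameter
$-1$, which explains the name of $\Sk$.

\subsection{A linear model}\label{linear}

Let $\rho\colon F\to\SL_2(\C)$ be generic, in the sense that
$(\rho(x),\rho(y),\rho(z))$ lies on no proper closed subvariety of
$\SL_2^3$ defined over $\mathbb Q$. Then $\tr\rho(g)\ne\pm2$ for $g\ne1$,
since this holds for a Schottky representation.

Let $V=\C^2$ and $W=V^{\otimes4}$. The group $E$ acts on $W$, with $F^4$
acting by $\rho$ on the four factors and $S_4$ permuting them. This action
is faithful: an element acting trivially cannot permute the factors, and
$\rho$ must take its coordinates to scalars.

Let $\delta=v_1\otimes v_2-v_2\otimes v_1$, where $v_1,v_2$ is the standard
basis. The group $H$ acts on $\delta\otimes\delta$ by the sign. The tensor
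$(1+\gamma+\gamma^2)(\delta\otimes\delta)$ is alternating in the first
three factors, so it vanishes. Hence there is a map of $E$-modules
$$\iota\colon\Sk\to W,\qquad \iota(e)=\delta\otimes\delta.$$
On $W$, the operator $g_i+g_i^{-1}$ is the scalar $\tr\rho(g)$.

We need the following result. A \emph{multicurve} is a finite union of
disjoint simple closed curves, none of which bounds a disc.

\begin{thm}[{\cite[Theorem 1.1]{CM}}]\label{CMthm}
Let $\Sigma^+$ be a compact orientable surface, possibly with boundary, of
negative Euler characteristic. To a multicurve attach the product of the
traces of its components, as a function on
$\operatorname{Hom}(\pi_1(\Sigma^+),\SL_2(\C))$. The functions attached to
the isotopy classes of multicurves are linearly independent.
\end{thm}

\begin{prop}\label{basis}
The elements $e_\Delta$, one for each homotopy class of simple diagrams,
form a $\Z$-basis of $\Sk$, and $\iota$ is injective.
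\end{prop}
\begin{proof}
By Proposition \ref{span}, it is enough to show that the vectors
$\iota(e_\Delta)$ are independent over $\Z$. Attach two bands to $\Sigma$,
one from $2$ to $1$ and one from $4$ to $3$, to get an orientable surface
$\Sigma^+$. Its fundamental group is $F*\langle s\rangle*\langle s'\rangle$,
where $s,s'$ are the directed cores of the bands. Adding the cores to a
simple diagram $\Delta$ gives a multicurve $\Delta^+$.

Let $g$ be the class of the arc starting at $1$. Let $h$ be the class of
the other arc, starting at its smaller end. According as the first arc ends
at $2$, $3$ or $4$, the components of $\Delta^+$ through the bands
represent
\begin{equation}\label{closed}
sg\ \text{ and }\ s'h,\qquad\text{or}\qquad sgs'^{-1}h^{-1},
\qquad\text{or}\qquad sgs'h^{-1}.
\end{equation}
These cyclic words, up to inversion, determine the case as well as $g$ and
$h$. So non-homotopic diagrams give non-isotopic multicurves.

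Extend $\rho$ by $s\mapsto P$ and $s'\mapsto P'$, for arbitrary
$P,P'\in\SL_2(\C)$. Define a linear form on $W$ by
$$\beta(p_1\otimes p_2\otimes p_3\otimes p_4)=\det(Pp_1,p_2)\det(P'p_3,p_4).$$
For $B\in\SL_2(\C)$ we have
$(1\otimes B)\delta=(B^{-1}\otimes1)\delta$, and $\det$ takes
$(B\otimes1)\delta$ to $\tr B$. Applying this in the three cases of
\eqref{closed}, we find that $\beta(\iota(e_\Delta))$ is the product of the
traces of the components of $\Delta^+$, up to a sign independent of
$\rho,P,P'$.

The coordinates of $\iota(e_\Delta)$ are integral polynomials in the
entries of $\rho(x),\rho(y),\rho(z)$. So an integral relation among the
$\iota(e_\Delta)$ for the generic $\rho$ holds for every $\rho$. Applying
$\beta$ and Theorem \ref{CMthm}, we see that the relation is trivial.
\end{proof}

\section{Octonions and triality}\label{oct}

Let $\Oct$ be the real octonions, with $\langle p,q\rangle=\re(p\bar q)$.
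We use their standard properties, for which see \cite{SV}. The form
$\nu(p,q,r)=\re((pq)r)$ is invariant under cyclic permutations. Regard it
as a cubic form on $O_1\oplus O_2\oplus O_3$, where each $O_i$ is a copy of
$\Oct$. Let $\mathcal G$ be the group of linear isometries which permute
the three summands and preserve $\nu$. The elements acting as $\pm1$ on
each summand form a normal subgroup $Z$ of order $4$.

For $p,q$ in different summands, define $p*q=q*p$ in the third summand by
$\langle p*q,r\rangle=\nu(p+q+r)$. Thus $p*q=\overline{pq}$ if $p\in O_i$
and $q\in O_{i+1}$, with indices modulo $3$. For a unit vector $u\in O_i$,
let $R(u)$ act on $O_i$ by $p\mapsto2\langle p,u\rangle u-p$, and on the
other two summands by $p\mapsto u*p$. For $i=1$ this is
$$R(u)(p,q,r)=(u\bar pu,\ \overline{ru},\ \overline{uq}).$$
This is an isometric involution. By the Moufang identity
$(uq)(ru)=u(qr)u$,
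$$\nu(R(u)(p,q,r))=\langle u\bar pu,\,u(qr)u\rangle
=\langle\bar p,qr\rangle=\nu(p,q,r).$$
So $R(u)\in\mathcal G$. By the definition, $kR(u)k^{-1}=R(ku)$ for
$k\in\mathcal G$, and $R(-u)\in R(u)Z$. This gives two rules in
$\mathcal G/Z$.
\begin{enumerate}
\item If $u,v$ lie in different summands, then
$$R(u)R(v)R(u)=R(u*v)=R(v)R(u)R(v).$$
\item If $u,v$ lie in the same summand and are orthogonal, then $R(u)$ and
$R(v)$ commute.
\end{enumerate}
We write $R_i(u)$ when $u\in\Oct$ is placed in $O_i$.

\begin{prop}\label{rep}
Let $\bx,\by,\bz$ be any unit octonions. Choose a unit octonion $\ell$
orthogonal to the seven elements
$1,\bx,\by,\bz,\bx\by,\by\bz,\bz\bx$. Then
$$u_i\mapsto R_i(\ell),\qquad x\mapsto R_3(\bx),\qquad
y\mapsto R_1(\by),\qquad z\mapsto R_2(\bz)$$
defines a homomorphism $\CY{K_4}\to\mathcal G/Z$.
\end{prop}
\begin{proof}
Edges which meet are placed in different summands, so the braid relations
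hold. Disjoint edges are placed in the same summand, and commute because
$\ell$ is orthogonal to $\bx,\by,\bz$. By the two rules, the relation of
three edges at a vertex holds if $\nu$ vanishes on their three vectors. At
the vertices $1,2,3,4$, the values of $\nu$ are
$$\re(\ell(\bz\bx)),\qquad \re(\ell(\bx\by)),\qquad \re(\ell(\by\bz)),
\qquad \re(\ell^3).$$
They all vanish by the choice of $\ell$.
\end{proof}

The group $G$ permutes the summands as it permutes the three perfect
matchings of $K_4$. Hence $A$ preserves each summand, and its action on
$O_3$ is a homomorphism $\omega\colon A\to\operatorname{O}(8)/\{\pm1\}$.

\begin{prop}\label{dense}
Assume that $\bx,\by,\bz$ have infinite order and that
$(\bx\by)\bz\ne\bx(\by\bz)$. Then $\omega(A)$ is a dense subgroup of
$\PSO(8)$.
\end{prop}
\begin{proof}
Since $\ell^2=-1$, the transpositions $(12),(23),(31)$ map to $R_3(1)$,
$R_1(1)$, $R_2(1)$. So $\gamma=(12)(23)$ maps to the cyclic shift
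$O_i\to O_{i+1}$. Let $a\in X$, and let $\ba$ be the corresponding
octonion. Conjugating by $\gamma$, we see that $(12)_a,(23)_a,(31)_a$ map
to $R_3(\ba),R_1(\ba),R_2(\ba)$. Then $(34)_a=(31)_a(14)(31)_a$ maps to
$R_3(\bar\ba\ell)$.

It follows that $\omega(a_{12})$ is a rotation in the plane spanned by
$1,\ba$, and $\omega(a_{34})$ is a rotation in the plane spanned by
$\ell,\bar\ba\ell$. Both have infinite order. Also $\omega(a_{23})$ is
right multiplication by $\bar\ba$. These elements generate $\omega(A)$ and
lie in $\PSO(8)$.

Let $U$ be the span of $1,\bx,\by,\bz$. Two octonions generate an
associative subalgebra, so $\dim U=4$. Four-dimensional subalgebras are
associative, so $U$ is not a subalgebra. For $p,q\in U$, the product
$\bar qp$ lies in the span of the seven elements of Proposition \ref{rep}.
Hence $\langle p,q\ell\rangle=\langle\bar qp,\ell\rangle=0$, and
$U\ell=U^\perp$.

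Let $\mathfrak h$ be the Lie algebra of the closure of $\omega(A)$. The
rotations $\omega(a_{12})$ show that $\so(U)\subseteq\mathfrak h$, and the
rotations $\omega(a_{34})$ show that $\so(U^\perp)\subseteq\mathfrak h$.
Moreover $\mathfrak h$ contains right multiplication by the imaginary parts
of $\bx,\by,\bz$. One of these does not preserve $U$, since $U$ is not a
subalgebra. The quotient of $\so(8)$ by $\so(U)\oplus\so(U^\perp)$ is the
irreducible module $U\otimes U^\perp$. So $\mathfrak h=\so(8)$.
\end{proof}

\begin{prop}\label{J}
Let $\omega$ be as in Proposition \ref{dense}, and let $B$ be a subgroup of
finite index in $A$. There is a subgroup $J\subseteq B\cap N$ such that
$\omega(J)$ is dense in $\PSO(8)$, while every homomorphism from $B$ to a
free group is trivial on $J$.
\end{prop}
\begin{proof}
Put $P_{ij}=B\cap\langle x_{ij},y_{ij},z_{ij}\rangle$, and let $L_{ij}$ be
the normal closure of $P_{ij}'$ in $B$. Set $J=[L_{12},L_{34}]$. The group
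$\mu(L_{12})$ lies in the first two factors of $F^4$, and $\mu(L_{34})$ in
the last two. So $J\subseteq N$.

A subgroup of finite index in a dense subgroup of a connected group is
dense. So $\omega(B)$ is dense in $\PSO(8)$, and $\omega(P_{12})$,
$\omega(P_{34})$ are dense in the images of $\operatorname{SO}(U)$,
$\operatorname{SO}(U^\perp)$. In particular $\omega(L_{12})$ and
$\omega(L_{34})$ are non-trivial. Their closures are normal in the simple
group $\PSO(8)$, so both are dense. Hence $\omega(J)$ is dense.

The groups $P_{12}$ and $P_{34}$ commute. In a free group the centralizer
of a non-trivial element is cyclic. So a homomorphism from $B$ to a free
group is either trivial on $P_{34}$ or has cyclic image on $P_{12}$. It is
then trivial on $L_{34}$ or on $L_{12}$, and hence on $J$.
\end{proof}

\section{The group $\CY{K_4}$}\label{mainsec}

\subsection{The main result}

\begin{thm}\label{main}
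Let $T$ be a connected graph on $n$ vertices. The map
$\mu\colon\CY{T}\to S_n\ltimes\pi_1(T)^n$ is injective if and only if
$T\ne K_4$. For $T=K_4$, its kernel $N$ has the following properties.

a. $N$ is the normal closure of the commutator \eqref{edges}.

b. $N/N'\cong\Sk^{\odd}$ as $\bar G$-modules. In particular $N/N'$ is free
Abelian of infinite rank, with a basis indexed by the homotopy classes of
odd simple diagrams.

c. There is a homomorphism $K(K_4)\to\PSO(8)$ under which $N$ has dense
image.

d. $N$ is the intersection of the kernels of all homomorphisms from
$K(K_4)$ to free groups. No subgroup of finite index in $\CY{K_4}$ embeds
in a direct product of free groups.
\end{thm}

Most of the remaining work is in Part b. We construct a surjection
$\Psi\colon\Sk^{\odd}\to M$ and a map $\Phi\colon M\to W$, and compare
their composition with $\iota$.

\begin{prop}\label{Psi}
There is a surjective map of $\bar G$-modules $\Psi\colon\Sk^{\odd}\to M$
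with $\Psi(f_0e)=[c]$.
\end{prop}
\begin{proof}
Let $\mathcal P$ be the $E$-module induced from the sign character of $H$,
with generator $e$. Then $\Sk=\mathcal P/\Z[E]\pi$, where
$\pi=(1+\gamma+\gamma^2)e$. Since $\ab(H)=2\Z^3$, the cosets $kH$ of odd
degree form one $\bar G$-orbit. This orbit contains $f_0H$, whose
stabilizer is $f_0Hf_0^{-1}\cap\bar G$. So by Proposition \ref{stab} there
is a $\bar G$-map $\Psi\colon\mathcal P^{\odd}\to M$ with
$\Psi(f_0e)=[c]$. It is onto by Proposition \ref{normal}.

Let $\varphi=(a,b,d)$ be a frame. By Proposition \ref{frames}, some
$k\in G$ conjugates $\{(12)_{xy},(34)_z\}$ to $\{(12)_{ab},(34)_d\}$. Then
$\mu(k)[c]=\pm[c_\varphi]$ and $f_\varphi^{-1}\mu(k)f_0\in H$. Thus
$\Psi(f_\varphi e)=\pm[c_\varphi]$, and Proposition \ref{claw} gives
$\Psi(f_\varphi\pi)=0$.

It remains to show that $\Psi(k\pi)=0$ for every $k\in E$ of odd degree.
The elements $(g,g,g,g)$ fix $\pi$, and $\ab$ maps them onto $4\Z^3$. The
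vectors $\ab(f_\varphi)=(\pm1,\pm1,\pm1)$ represent all the odd classes
modulo $4$. So $k=k'f_\varphi(g,g,g,g)$ for some $k'\in\bar G$, some frame
$\varphi$ and some $g\in F$. Hence
$\Psi(k\pi)=k'\Psi(f_\varphi\pi)=0$.
\end{proof}

The map $\Phi$ comes from a dimension count: the symmetric tensors in $W$
form a space of dimension five, while $\rho(x),\rho(y),\rho(z)$ have six
eigenlines in all.

\begin{prop}\label{affine}
There is an affine action of $G$ on $W$, whose linear part is the action of
$\bar G$ from Subsection \ref{linear}, and in which $N$ acts non-trivially.
\end{prop}
\begin{proof}
For $a\in X$, let $U_a$ be spanned by $p^{\otimes4}$ and $p'^{\otimes4}$,
where $p,p'$ are independent eigenvectors of $\rho(a)$. This plane is fixed
pointwise by $S_4$ and by every $a_ia_j^{-1}$, hence by $\mu(G_a)$. The
three planes lie in a space of dimension five. So there are $w_a\in U_a$,
not all zero, with $w_x+w_y+w_z=0$. By symmetry we may assume $w_x\ne0$.
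Choose points $o_{xy},o_{yz},o_{xz}\in W$ with
$$o_{xy}-o_{xz}=w_x,\qquad o_{yz}-o_{xy}=w_y,\qquad o_{xz}-o_{yz}=w_z.$$
For $|Y|=2$, let $k\in G_Y$ act by $w\mapsto o_Y+\mu(k)(w-o_Y)$. The two
actions defined on $G_a$ agree, because $\mu(G_a)$ fixes $w_a$. Every
defining relation of $G$ lies in some $G_Y$, so we get an action of $G$.

Take $k\in G_{xy}$ with $\mu(k)=[x,y]_1$, and $k'\in G_{xz}$ with
$\mu(k')=[x,z]_2$. Then $[k,k']\in N$. Neither linear part has the
eigenvalue $1$. So $o_{xy}$ is the only fixed point of $k$, and $o_{xz}$ is
the only fixed point of $k'$. These points are distinct, so the two affine
maps do not commute.
\end{proof}

In this action $N$ acts by translations. This defines a non-zero map of
$\bar G$-modules $\Phi\colon M\to W$.

\begin{cor}\label{iso}
$\Psi$ is an isomorphism, and $\Phi$ is injective.
\end{cor}
\begin{proof}
Since $[c]$ generates $M$, the vector $f_0^{-1}\Phi([c])$ is not zero. By
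Proposition \ref{claw} it is negated by both $(12)$ and $(34)$. So it
equals $\kappa\,\delta\otimes\delta$ for some scalar $\kappa\ne0$. The
$\bar G$-maps $\Phi\Psi$ and $\kappa\iota$ then agree on the generator
$f_0e$ of $\Sk^{\odd}$, and hence everywhere. By Proposition \ref{basis},
$\Phi\Psi$ is injective. Since $\Psi$ is onto, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $T\ne K_4$, injectivity is Theorem \ref{old}. For $K_4$, we have
$N\ne1$ by Proposition \ref{affine}. Part a is Proposition \ref{normal}
with Remark \ref{forms}. Part b follows from Corollary \ref{iso} and
Proposition \ref{basis}. There are infinitely many odd simple diagrams, for
instance two trivial arcs together with an odd number of loops around each
hole. Part c and the second assertion of Part d follow from Proposition
\ref{J}.

Since $A/N$ embeds in $F^4$, it remains to show that every homomorphism
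$\chi$ from $A$ to a free group is trivial on $N$. The family of such
homomorphisms is invariant under conjugation by $G$. So it is enough to
show that each of them kills $c=[x_{13}y_{12}x_{32},z_{34}]$. This is clear
if $\chi(z_{34})=1$. It also holds if $\chi(y_{12})=1$, since then
$\chi(c)=\chi([x_{12},z_{34}])$.

Otherwise $\chi(y_{12})$ and $\chi(z_{34})$ are non-trivial and commute.
The groups $A_x,A_y,A_z$ are Abelian, so $\chi(A_y)$ and $\chi(A_z)$ lie in
one maximal cyclic subgroup $Q$. If $\chi(A_x)\subseteq Q$ we are done.
If not, no non-trivial element of $\chi(A_x)$ commutes with a non-trivial
element of $Q$. Then $\chi(x_{12})=\chi(x_{34})=1$, and so
$\chi(x_{14})=\chi(x_{24})\ne1$. This forces
$\chi(y_{23})=\chi(y_{13})=1$, contrary to $\chi(y_{12})\ne1$.
\end{proof}

\subsection{The question of Rowen, Teicher and Vishne}

In \cite[Subsection 6.2]{RTV}, a cycle in $T$ is used to define a
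substitution $u\mapsto\tilde u$ on the edges, which extends to an
automorphism of $\CY{T}$ when $T\ne K_4$. For the triangle $1,2,3$ in
$K_4$, it is given on the edges at the vertex $4$ by
$$\tilde u_1=xu_1x,\qquad \tilde u_2=yu_2y,\qquad \tilde u_3=zu_3z,$$
in our notation. The question left open there is whether
$[\tilde u_2,\tilde u_1\tilde u_3\tilde u_1]=1$.

\begin{cor}
The element $[\tilde u_2,\tilde u_1\tilde u_3\tilde u_1]$ has infinite
order and normally generates $N$. In particular $u\mapsto\tilde u$ does not
extend to an endomorphism of $\CY{K_4}$.
\end{cor}
\begin{proof}
By \eqref{r2} we have $\tilde u_1=(42)_x$, $\tilde u_2=(43)_y$ and
$\tilde u_3=(41)_z$. So the commutator is
$$[(34)_{y^{-1}},(12)_{z^{-1}x}]=c_{(z^{-1},x,y^{-1})}^{-1},$$
which is conjugate to $c^{\pm1}$. The class $[c]$ is a non-zero element of
the torsion free group $M$. On the other hand $[u_2,u_1u_3u_1]=1$.
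\end{proof}

\section{Applications}\label{appl}

\subsection{The structure of $\CY{K_4}$}

\begin{cor}\label{structure}
a. Adding the single relation \eqref{edges} to $\CY{K_4}$ gives a
presentation of $S_4\ltimes F_{3,4}$.

b. The group $\CY{K_4}/N'$ embeds in $\GL_{17}(\C)$. It is residually
finite and has solvable word problem, and $K(K_4)/N'$ is torsion free.

c. The group $N$ is not finitely generated, and $N'$ contains a
non-Abelian free group.
\end{cor}
\begin{proof}
Part a restates Theorem \ref{main}.a. Since $E$ acts faithfully on $W$ and
$\Phi$ is injective, the affine action of Proposition \ref{affine} has
kernel $N'$. The affine group of $W$ lies in $\GL_{17}(\C)$, and finitely
generated linear groups are residually finite and have solvable word
problem. Both $M$ and $F_{3,4}$ are torsion free, which completes Part b.
Finally, $M$ has infinite rank, and $\omega(N')$ is dense in $\PSO(8)$. So
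$\omega(N')$ is not virtually solvable, and by the Tits alternative
\cite{Ti} it contains a non-Abelian free group, which lifts to $N'$.
\end{proof}

We can also show that the range in Theorem \ref{old}.b is optimal for
$n\ge4$.

\begin{cor}
Let $n\ge4$. The groups $A_{t,n}$ and $F_{t,n}$ are isomorphic if and only
if $n\ge5$ or $t\le2$.
\end{cor}
\begin{proof}
For $t\ge3$, the group $A_{3,4}$ is a retract of $A_{t,4}$, by sending the
additional generators to $1$. So $A_{t,4}$ does not embed in a direct
product of free groups. The other cases are in Theorem \ref{old}.
\end{proof}

\subsection{Parabolic subgroups}

Proposition 7.8 of \cite{RTV} concerns the injectivity of
$\CY{T'}\to\CY{T}$ for a subgraph $T'\subseteq T$, and assumes that
$T'\ne K_4$. By Remark \ref{intrinsic} and Theorem \ref{main}, this
assumption cannot be dropped.

\begin{cor}
Let $T$ be a connected graph properly containing $K_4$. The edges of $K_4$
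generate a subgroup of $\CY{T}$ isomorphic to $S_4\ltimes F_{3,4}$, and the
map $\CY{K_4}\to\CY{T}$ is not injective.
\end{cor}

\subsection{The subgroup $N'$}

By Corollary \ref{structure}, any torsion element of $K(K_4)$, and any
element which dies in all finite quotients of $\CY{K_4}$, lies in $N'$. We
do not know whether there are non-trivial elements of either kind, nor
whether $\CY{K_4}$ has solvable word problem. It is natural to ask whether
the representation of Proposition \ref{rep} is faithful for generic
$\bx,\by,\bz$. If it is, then $\CY{T}$ is linear for every connected
graph~$T$.

\end{document}
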